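# A short proof of the two-layer formula for open ASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc proved that, under Liggett's condition, the stationary law of the open asymmetric simple exclusion process is the top marginal of an explicit two-layer ensemble. We give a direct proof. After particles and holes are exchanged in the bottom layer, the two-layer weight becomes a symmetric matrix $K$. One summation by parts shows that $G^{\mathsf T}K=KG$, where $G$ is the generator, so the row sums of $K$ are stationary. The proof covers the full parameter range and uses neither the matrix product ansatz nor a recursion in the system size.

## 1. Introduction

### The theorem

Fix $L\ge1$, $0\le q<1$ and $0<\alpha,\beta\le1$, and put
$$a=\frac{1-\alpha}{\alpha},\qquad b=\frac{1-\beta}{\beta}.$$
Open ASEP under Liggett's condition is the Markov chain on $\Omega=\{0,1\}^L$ with the following moves across the bonds $i=0,\dots,L$.

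| bond | forward move | its rate | rate of the reverse move |
|---|---|---|---|
| $i=0$ | $\tau_1:\ 0\to1$ | $\alpha$ | $q(1-\alpha)$ |
| $0<i<L$ | $\tau_i\tau_{i+1}:\ 10\to01$ | $1$ | $q$ |
| $i=L$ | $\tau_L:\ 1\to0$ | $\beta$ | $q(1-\beta)$ |

Let $G$ be the generator: $G(\tau,\tau')$ is the total rate from $\tau$ to $\tau'\ne\tau$, and $G\mathbf 1=0$. Forward moves can empty the system and then build any configuration. The chain is therefore irreducible and has a unique stationary law $\mu$.

We recall the weights from [Br]. Write $(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k)$ and
$$[n]=1+q+\dots+q^{n-1}\quad(n\ge1),\qquad [n]=0\quad(n\le0).$$
Let $Df(z)=\frac{f(z)-f(qz)}{(1-q)z}$, and let $Dz$ denote the operator $f\mapsto D(zf)$. For positive integers $\sigma=(\sigma_0,\dots,\sigma_r)$ with sum $L+1$, define
$$w_\sigma(z)=(z;q)_{L+2}\,\big((Dz)^{\sigma_0-1}D\big)\cdots\big((Dz)^{\sigma_r-1}D\big)\frac1{1-z}.\tag{1}$$
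Given $\tau,\xi\in\Omega$, let $\gamma_k=\sum_{j=1}^k(\tau_j-\xi_j)$ for $0\le k\le L$. Put $m=\min\gamma$ and $\sigma_j=\#\{k:\gamma_k=m+j\}$ for $0\le j\le\max\gamma-m$. The two-layer weight is
$$Q(\tau,\xi)=a^{-m}\,b^{\gamma_L-m}\,w_\sigma(ab).$$
Both exponents are nonnegative, and $0^0=1$.

**Theorem 1** (Bryc [Br, Theorem 1.1]). *For all parameters as above, $Q\ge0$, the total weight $Z=\sum_{\tau,\xi}Q(\tau,\xi)$ is positive, and*
$$\mu(\tau)=\frac1Z\sum_{\xi\in\Omega}Q(\tau,\xi).$$

This includes the fan region $ab<1$, the shock region $ab>1$, the values with $abq^n=1$, and the cases $a=0$ and $b=0$.

### Previous proofs

The case $q=0$ is due to Bryc and Zatitskii [BZ], following the two-layer Gibbs measures of Barraquand, Corwin and Yang [BCY]. For general $q$, Bryc gives two proofs. Both use a preliminary lemma on $w_\sigma$.

1. The first proves three recursions relating the weights for sizes $L$ and $L+1$, by a case analysis on the extrema of $\gamma$. It sums them over the bottom layer and applies the stationarity criterion of Brak et al. [BCEPR]. Singular values of $ab$ are then reached by continuity.

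2. The second is the shortest earlier proof I know. It takes the case $ab<1$ from Barraquand and Le Doussal [BL] and extends it using analyticity of $\mu$. The result of [BL] rests on the matrix product theorem of Derrida, Evans, Hakim and Pasquier [DEHP], and on the fact that the infinite matrices and boundary vectors of Enaud and Derrida [ED] satisfy its three relations.

Hegde and Yang [HY] follow the second route for general boundary rates in the fan region. Schmid and Yang [SY] take Theorem 1 as an input and interpret $w_\sigma$ through a birth–death chain.

### What is new

We deduce Theorem 1 from a stronger identity that is easier to verify. Exchange particles and holes in the bottom layer, and view the weight as a square matrix:
$$K(\tau,\eta)=Q\big(\tau,(1-\eta_1,\dots,1-\eta_L)\big).$$

**Theorem 2.** *For all parameters as above, $G^{\mathsf T}K=KG$.*

If $K$ were diagonal, this would be detailed balance. Stationarity follows for the same reason as in that case:
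$$G^{\mathsf T}(K\mathbf 1)=KG\mathbf 1=0.\tag{2}$$

In both earlier proofs, the flow across a bond is expressed through the weights of a smaller system, and the matrix ansatz or its combinatorial version supplies the cancellation. Here we subtract the flows in one layer from the flows in the other, and the difference vanishes term by term. This removes the smaller system, the quadratic algebra, its representation and the external stationarity criterion. The only outside fact we use is uniqueness of the stationary law of a finite irreducible chain.

Several ingredients are old. Lemma 3 below is Bryc's preliminary lemma together with his summation over translates of a path, and we prove it in full by a condensed form of his argument. The path weight $W$ is that of [ED, BL]. The identity $[n+1]-q[n]=1$ also underlies the earlier proofs, and our reduction to small $a,b$ is a polynomial version of Bryc's continuation.

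Theorem 2 is a reverse duality, in the terminology of Schütz [Sc], between open ASEP and itself. In related work, Lazarescu [La] writes the stationary vector as the row sums of a transfer matrix built from the algebra of [DEHP], whose product with a second transfer matrix commutes with the generator. I have not found Theorem 2 or the cancellation below in the literature.

Sections 2 and 3 contain the whole proof. Section 4 gives two by-products.

## 2. The weight as a sum over paths

For $h=(h_0,\dots,h_L)\in\mathbb Z^{L+1}$ and $a,b>0$, put
$$W(h)=a^{h_0}\,b^{h_L}\prod_{i=0}^L[h_i+1].$$
Let $H(\tau,\eta)$ be the set of $h\in\mathbb Z^{L+1}$ such that
$$h_k-h_{k-1}=\tau_k+\eta_k-1\qquad(1\le k\le L).\tag{3}$$
Note that $H(\tau,\eta)=H(\eta,\tau)$.

**Lemma 3.** *Each $w_\sigma$ is a polynomial with nonnegative coefficients, and $w_\sigma(0)>0$. For $0<a,b<1$,*
$$K(\tau,\eta)=(ab;q)_{L+2}\sum_{h\in H(\tau,\eta)}W(h).\tag{4}$$

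*Proof.* Let $C_n$ be the set of nonnegative linear combinations of $z^k/(z;q)_n$ with $0\le k<n$. For $0\le k\le n$,
$$D\frac{z^k}{(z;q)_n}=\frac{z^k(1-zq^n)-q^kz^k(1-z)}{(1-q)z\,(z;q)_{n+1}}=\frac{[k]z^{k-1}+q^k[n-k]z^k}{(z;q)_{n+1}}.$$
So both $D$ and $Dz$ map $C_n$ into $C_{n+1}$. Formula (1) applies $L+1$ such operators to $1/(1-z)\in C_1$. Hence $w_\sigma$ is a polynomial with nonnegative coefficients.

The operator $(Dz)^{s-1}D$ kills constants and sends $z^{n+1}$ to $[n+1]^sz^n$. Expanding $1/(1-z)$ in (1) gives
$$w_\sigma(z)=(z;q)_{L+2}\sum_{n\ge0}z^n\prod_{j=0}^r[n+j+1]^{\sigma_j}\qquad(|z|<1).$$
In particular $w_\sigma(0)>0$.

Finally, with $\xi_k=1-\eta_k$, the elements of $H(\tau,\eta)$ are the translates $h=\gamma-m+n$, $n\in\mathbb Z$. Their weight $W(h)$ is zero for $n<0$ and equals $a^{-m}b^{\gamma_L-m}(ab)^n\prod_j[n+j+1]^{\sigma_j}$ for $n\ge0$. Summing over $n$ gives (4). ∎

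## 3. Proofs of the theorems

*Proof of Theorem 2.* The entries of $K$ and of $(1+a)(1+b)G$ are polynomials in $a,b$. It therefore suffices to treat $0<a,b<1$. We use (4) and drop the constant factor $(ab;q)_{L+2}$.

Let $W_i(h)$ be the product $W(h)$ with the factor $[h_i+1]$ omitted. All sums over $h$ below converge absolutely, because their terms vanish when $\min h<-1$ and are $O((ab)^{h_0})$. Extend every configuration by the reservoir densities:
$$\tau_0=\eta_0=\alpha,\qquad \tau_{L+1}=\eta_{L+1}=1-\beta.$$

**Step 1: the flow in one layer.** We claim that
$$(G^{\mathsf T}K)(\tau,\eta)=\sum_{h\in H(\tau,\eta)}\ \sum_{i=0}^L(\tau_{i+1}-\tau_i)\,W_i(h).\tag{5}$$
The left side is the net flow into $\tau$ under the measure $K(\cdot,\eta)$. We show that bond $i$ contributes the $i$-th term on the right.

Let $\tau\to\tau'$ be a forward move across bond $i$. By the table, this move has rate $c$ and its reverse has rate $qc'$, where
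$$c=\tau_i-\tau_{i+1},\qquad c'=\tau'_{i+1}-\tau'_i.$$
By (3), lowering $h_i$ by one is a bijection $h\mapsto h'$ from $H(\tau,\eta)$ to $H(\tau',\eta)$. Moreover $cW_i(h)=c'W_i(h')$. This is immediate for $0<i<L$, and at the two ends it follows from $\alpha a=1-\alpha$ and $\beta b=1-\beta$. Hence
$$cW(h)-qc'W(h')=cW_i(h)\big([h_i+1]-q[h_i]\big)=cW_i(h)=c'W_i(h').\tag{6}$$
The middle equality uses $[n+1]-q[n]=1$ for $n\ge0$. This applies whenever $W_i(h)\neq0$: then $h'_j=h_j\ge0$ at an index $j$ adjacent to $i$, so $h_i=h'_i+1\ge h'_j\ge0$.

Summed over $h$, the left side of (6) is the net flow from $\tau$ to $\tau'$ across bond $i$. So this bond contributes $-c\sum_hW_i(h)$ at $\tau$ and $c'\sum_{h'}W_i(h')$ at $\tau'$. Both agree with (5). A configuration that belongs to no such pair has $0<i<L$ and $\tau_i=\tau_{i+1}$, so its contribution, zero, also agrees. This proves (5).

**Step 2: subtract the other layer.** Since $K$ is symmetric, $(KG)(\tau,\eta)=(G^{\mathsf T}K)(\eta,\tau)$. Subtract from (5) the same formula with $\tau$ and $\eta$ exchanged, and sum by parts. There are no boundary terms, because $\tau$ and $\eta$ agree at $0$ and $L+1$. We obtain
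$$(G^{\mathsf T}K-KG)(\tau,\eta)=\sum_{h\in H(\tau,\eta)}\ \sum_{k=1}^L(\tau_k-\eta_k)\big(W_{k-1}(h)-W_k(h)\big).$$
Every term is zero. Indeed, if $\tau_k\ne\eta_k$, then $h_{k-1}=h_k$ by (3), and so $W_{k-1}(h)=W_k(h)$. ∎

*Proof of Theorem 1.* By Lemma 3, $Q\ge0$ and $Q(\tau,\tau)=w_{(L+1)}(ab)>0$, so $Z>0$. By Theorem 2 and (2), the vector $(K\mathbf 1)(\tau)=\sum_\xi Q(\tau,\xi)$ is stationary. Its total mass is $Z$, so it equals $Z\mu$. ∎

## 4. Two by-products

### Bryc's recursions

The second result of [Br], its Theorem 1.2, was not needed above. It follows from (6).

Suppose $abq^n\ne1$ for all $n\ge0$. For words $\tau,\xi$ of a common length $L\ge0$, put
$$\widetilde Q(\tau,\xi)=\frac{(ab;q)_2}{(ab;q)_{L+2}}\,Q(\tau,\xi).$$

**Corollary 4.** *Let $x,y\in\{0,1\}$ and $\bar y=1-y$. Let $(\tau,\xi)$ and $(\rho,\zeta)$ be pairs of words of equal length, possibly empty. Writing concatenation as juxtaposition,*
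$$\begin{aligned}
\widetilde Q(0\tau,\,x\xi)-qa\,\widetilde Q(1\tau,\,x\xi)&=a^{x}\,\widetilde Q(\tau,\xi),\\
\widetilde Q(\tau1,\,\xi x)-qb\,\widetilde Q(\tau0,\,\xi x)&=b^{1-x}\,\widetilde Q(\tau,\xi),\\
\widetilde Q(\tau10\rho,\,\xi xy\zeta)-q\,\widetilde Q(\tau01\rho,\,\xi xy\zeta)&=\widetilde Q(\tau\bar y\rho,\,\xi x\zeta).
\end{aligned}$$

*Proof.* The identities are rational in $a,b$, so we may assume $0<a,b<1$. Then $\widetilde Q=(ab;q)_2\sum_hW(h)$ by Lemma 3, whose proof also covers $L=0$.

Divide (6) by $c$. This shows that each left side equals $(ab;q)_2\sum_hW_i(h)$, where $i$ is the bond involved and $h$ ranges over the paths of the first configuration. Deleting the coordinate $h_i$ is a bijection $h\mapsto\hat h$ onto the paths of the configuration on the right. In the third identity, this holds because $h_{i+1}-h_{i-1}=\bar y-x$. In the three cases, $W_i(h)$ equals $a^xW(\hat h)$, $b^{1-x}W(\hat h)$ and $W(\hat h)$ respectively. ∎

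### A Markov evolution on the two layers

Bryc notes in his introduction that he has no Markov evolution for his ensemble, in contrast to the ensemble of Duchi and Schaeffer [DS] for $q=0$. Theorem 2 supplies one, in the spirit of the intertwining constructions of Diaconis and Fill [DF]. Each transition is a move across one bond in one layer.

**Corollary 5.** *Let $a,b>0$, so that all entries of $K$ are positive. Consider the chain on $\Omega\times\Omega$ with transitions*
$$(\tau,\eta)\to(\tau',\eta)\ \text{ at rate }G(\tau,\tau'),\qquad
(\tau,\eta)\to(\tau,\eta')\ \text{ at rate }G(\eta',\eta)\frac{K(\tau,\eta')}{K(\tau,\eta)},$$
*where $\tau'\ne\tau$ and $\eta'\ne\eta$. Its top layer evolves autonomously as open ASEP, and $K/Z$ is a stationary law.*

*Proof.* The rates in the top layer do not depend on $\eta$, which gives the first claim. Under the measure $K$, top moves produce the net flow $(G^{\mathsf T}K)(\tau,\eta)$ into $(\tau,\eta)$. Bottom moves produce
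$$\sum_{\eta'\ne\eta}\big(K(\tau,\eta)G(\eta,\eta')-K(\tau,\eta')G(\eta',\eta)\big)=-(KG)(\tau,\eta).$$
The two cancel by Theorem 2. ∎
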